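\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\ev}{\mathcal E}
\newcommand{\ov}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the delay bounds for random-access grid networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the result of Zocca, Borst, van Leeuwaarden and Nardi
that the mean delay in a random-access network on the $L\times L$ toric grid
grows at least as fast as $(1-\rho)^{-L}$ when the load $\rho$ tends to one.
The core of the result is that the communication height between the two
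checkerboard states equals $L+1$. Earlier proofs examine the configuration at
which the new checkerboard pattern first winds around the torus. We use only
the pigeonhole principle and a comparison of three nodes.

A count of jumps then bounds the transition time, and a time reversal bounds the
delay. Both bounds hold for all parameter values, and the second improves the
original constant. No contours or large-deviation estimates are needed.
\end{abstract}

\noindent\textbf{Keywords:} random-access networks; hard-core model; toric
grid; communication height; transition times; delay bounds.

\section{Introduction}

In a wireless network governed by the Carrier-Sense Multiple-Access protocol, a
node may start to transmit only when the nodes that interfere with it are silent.
In the model of Boorstyn \emph{et al.}~\cite{BKMS}, the active nodes form an
independent set of a conflict graph, and this set evolves according to the
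hard-core dynamics of statistical physics. A heavily loaded grid must spend
nearly all of its time in one of two checkerboard patterns. Half of the nodes are
then kept waiting until the pattern switches, which happens very rarely.

Zocca \emph{et al.}~\cite{ZBLN} quantified this effect for the $L\times L$ toric
grid. They proved that the communication height between the two patterns is
$L+1$, deduced a lower bound on the mean transition time, and showed that the
mean delay is at least a constant fraction of that time. Their proof of the
first statement classifies contours into clusters, stripes and crosses. The
second rests on an exit-time theorem from metastability theory~\cite{OV}, and
the third on a regenerative analysis of an auxiliary fluid queue.

The simplest earlier derivation of the communication height that we know is due
to Nardi \emph{et al.}~\cite{NZB}, who also treat rectangular grids and other
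boundary conditions. They count missing particles row by row, and stop a path
when a row or column first agrees with the target pattern. They then estimate
the number of missing particles just before that moment, according to whether a
row, a column or both have been completed. Baldassarri \emph{et al.}~\cite{BJZ}
went on to describe the critical configurations, and den Hollander
\emph{et al.}~\cite{HNT} developed an isoperimetric approach for bipartite
graphs with unequal activation rates. On the queueing side, Bouman
\emph{et al.}~\cite{BBL} bounded queue lengths from below by means of the time
already spent in a set of states where the queues have positive drift.

We reprove the three theorems of~\cite{ZBLN} by a shorter route. The main change
is that we never examine a critical configuration. We look only at states with
fewer than $L$ missing particles. Each of them has a full row and a full column,
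and hence a definite parity. Two such states of opposite parity differ in at
least three nodes, and this alone forces the height to be at least $L+1$. For the
delay, we look backwards from one checkerboard state to the last visit to the
other. By reversibility the time elapsed is exactly a transition time, so no
auxiliary queue is needed.

Several ingredients are borrowed. The row-by-row count, and the fact that one
state cannot contain a full row and a full column of opposite parity, are
from~\cite{NZB}. Finding a row and a column that avoid a small set is the usual
argument for the tree-width of a grid, by the brambles of Seymour and
Thomas~\cite{ST}. Merging a deactivation with the next activation is familiar
from independent set reconfiguration~\cite{KMM}. Our path for the upper bound is
a sweep, as in~\cite{ZBLN,NZB}, and we measure its height as in~\cite{HNT}.
Counting jumps out of a set is the standard conductance argument, and looking
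backwards in a stationary queue goes back to Loynes~\cite{Loynes}; both ideas
are used in~\cite{BBL}.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states
the results. Sections~\ref{sec:delay}, \ref{sec:height} and~\ref{sec:time}
contain the proofs for the delay, the communication height and the transition
time. Section~\ref{sec:height} is purely combinatorial and can be read first.
We close with some remarks in Section~\ref{sec:concl}.

\section{Model description}
\label{sec:model}

We recall the model of~\cite{ZBLN} and the textbook facts that we use.

\subsection{Network dynamics}

Let $L\ge4$ be even. The conflict graph has node set $(\mathbb Z/L\mathbb Z)^2$,
and two nodes are neighbors if they agree in one coordinate and differ by $\pm1$
in the other. The set $X(t)$ of nodes that are active at time $t$ belongs to the
collection $\Omega$ of independent sets, which we also call \emph{states}.

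Fix $\lambda,\mu,\nu>0$ and $p\in(0,1]$. An inactive node without active
neighbors activates at rate $\nu$ and begins a transmission. Transmissions end
at rate $\mu$. When one ends, the node deactivates with probability $p$, and
otherwise begins a \emph{back-to-back} transmission. Packets arrive at the nodes
in independent Poisson streams of rate $\lambda$. Each transmission takes one
waiting packet when it begins, or a dummy packet if none is waiting.

Thus the \emph{activity process} $X$ is an irreducible Markov chain, independent
of the arrivals. Its jump rate $q(I,J)$ is $\nu$ for an activation and $p\mu$ for
a deactivation. It satisfies detailed balance with respect to
\[
\pi(I)=Z^{-1}\sigma^{|I|},\qquad \sigma:=\frac{\nu}{p\mu},
\]
where $Z$ normalizes $\pi$. Hence the stationary version of $X$ has the same law
when time is reversed~\cite{Kelly}. Given $X$, the back-to-back transmissions of
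a node begin according to a Poisson process of rate $(1-p)\mu$ on the set of
times at which that node is active.

\subsection{Symmetry and cycles}

The \emph{parity} of a node is that of the sum of its coordinates. Let $\ev$ and
$\ov$ be the sets of even and odd nodes. A \emph{line} is a row or a column.
Since a line is a cycle of even length $L$, a state contains at most $L/2$ of its
nodes. If it contains $L/2$, we call the line \emph{full} in that state. The
active nodes of a full line are either all its even nodes or all its odd nodes,
and we call the full line \emph{even} or \emph{odd} accordingly.

The \emph{efficiency gap} of a state $I$ is
\[
\Delta(I):=L^2/2-|I|\ge0,\qquad\text{so that}\qquad
\pi(I)=\pi(\ev)\,\sigma^{-\Delta(I)}.
\]
Adjacent full rows have the same parity, so the gap vanishes only at $\ev$ and
$\ov$. As $|\Omega|\le 2^{L^2}$, it follows that
\begin{equation}\label{eq:eps}
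\eps:=\pi\bigl(\Omega\setminus\{\ev,\ov\}\bigr)=1-2\pi(\ev)
\le 2^{L^2}/\sigma\qquad\text{for }\sigma\ge1.
\end{equation}

The \emph{transition time} $T$ is the hitting time of $\ov$ for the activity
process started in $\ev$. A \emph{cycle} is a passage from $\ev$ to $\ov$,
followed by a passage back to $\ev$. Translation by one step exchanges $\ev$ and
$\ov$, so the two halves of a cycle have the same law up to this translation. In
particular, a cycle has mean length $2\,\E T<\infty$. We use two standard
identities for finite Markov chains. The renewal-reward theorem~\cite{Asm} gives
\begin{equation}\label{eq:cycle}
\E[\text{time spent in $I$ during a cycle}]=2\pi(I)\,\E T .
\end{equation}
Further, for $I\ne J$ and any stopping time $S$ with finite mean~\cite{Bre},
\begin{equation}\label{eq:jumps}
\E[\text{number of jumps $I\to J$ up to time $S$}]
=q(I,J)\,\E[\text{time spent in $I$ up to time $S$}].
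\end{equation}

\subsection{Stability conditions}

The \emph{load} is $\rho:=2\lambda/\mu$.\footnote{The definition is misprinted
as $\lambda/2\mu$ in the arXiv version of~\cite{ZBLN}, whose calculations use
$\lambda/\mu=\rho/2$.} All nodes are equivalent, so we fix an odd node $v$. Let
$Q(t)$ be the number of packets waiting at $v$, excluding any packet in
transmission. We call the network \emph{stable} if the irreducible Markov chain
$(X,Q)$ is positive recurrent.

Let $\E W$ be the long-term average delay of a packet, that is, its waiting time
plus its transmission time. It is infinite if the network is unstable. In the
stable case, Little's law~\cite{Asm} says that the stationary mean $\E Q$ is
$\lambda$ times the mean waiting time, and so
\begin{equation}\label{eq:little}
\E W\ge \E Q/\lambda .
\end{equation}

The following condition is from~\cite[Proposition~2.2]{ZBLN}. We include its
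short proof.

\begin{proposition}\label{prop:stable}
If the network is stable, then $\sigma(1-\rho)\ge\rho/2$.
\end{proposition}

\begin{proof}
Let $\theta$ be the stationary probability that a given node is active. The node
transmits at long-run rate $\mu\theta$, so stability implies
$\theta\ge\lambda/\mu=\rho/2$. By detailed balance, $\theta$ is $\sigma$ times
the probability that the node and all its neighbors are inactive. This
probability is at most $1-2\theta$, because two neighbors are never active
together. Hence $\rho/2\le\theta\le\sigma(1-2\theta)\le\sigma(1-\rho)$.
\end{proof}

\section{Main results}
\label{sec:main}

The three theorems below carry the same numbers as the theorems of~\cite{ZBLN}
that they contain. In limits as $\sigma\to\infty$, the rates $\lambda$ and $\mu$
are fixed, while $\nu$ and $p$ may both vary.

\subsection{Transition times and delays}

Put $c_L:=L^{-2}\,2^{-L^2}$ and
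$\alpha:=\liminf_{\sigma\to\infty}\frac{\log p}{\log p-\log\nu}\ge0$.

\begin{theorem}[Transition time]\label{thm:time}
For all parameter values,
\begin{equation}\label{eq:time}
\E T\ge c_L\,\frac{\sigma^L}{p\mu}.
\end{equation}
In particular,
$\displaystyle\liminf_{\sigma\to\infty}\frac{\log\E T}{\log\sigma}\ge L+\alpha$.
\end{theorem}

\begin{theorem}[Long-term average delay]\label{thm:delay}
For all parameter values,
\begin{equation}\label{eq:delay}
\E W\ge\frac{1-\eps}{2}\Bigl(1-\frac{2\eps}{\rho}\Bigr)\E T .
\end{equation}
In particular, for $\rho<1$,
$\displaystyle\liminf_{\sigma\to\infty}\frac{\E W}{\E T}\ge\frac12>\frac1{4-2\rho}$.
\end{theorem}

The constant obtained in~\cite{ZBLN} is $1/(4-2\rho)$. Since \eqref{eq:time}
and~\eqref{eq:delay} involve no limits, we may let the load and $\sigma$ vary
together. This gives the delay scaling, which here, as in~\cite{ZBLN}, is a lower
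bound.

\begin{corollary}[Delay at high load]
If $0<1-\rho\le2^{-L^2-5}$, then for every choice of $\nu$ and $p$,
\[
\E W\ge\frac{c_L}{5\cdot4^L\,p\mu}\Bigl(\frac1{1-\rho}\Bigr)^{L}.
\]
\end{corollary}

\begin{proof}
We may assume stability. As $\rho\ge1/2$, Proposition~\ref{prop:stable} gives
$\sigma\ge\frac1{4(1-\rho)}\ge2^{L^2+3}$. Then $\eps\le1/8$ by~\eqref{eq:eps},
so \eqref{eq:delay} yields $\E W\ge\frac7{32}\E T\ge\frac15\E T$. Now
apply~\eqref{eq:time}.
\end{proof}

\subsection{Communication height}

A \emph{path} is a finite sequence of states, each obtained from the previous
one by activating or deactivating one node. The gap changes by $\pm1$ at every
step. The \emph{communication height} is
\[
\Gamma:=\min_{\omega:\ev\to\ov}\ \max_{I\in\omega}\Delta(I),
\]
where the minimum is over all paths from $\ev$ to $\ov$.

\begin{theorem}[Communication height]\label{thm:height}
$\Gamma=L+1$.
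\end{theorem}

The idea is that a state with gap below $L$ has a well-defined parity, and that
this parity cannot change in two steps. A path whose gap never exceeds $L$ visits
such a state at least every second step, so it cannot lead from $\ev$ to $\ov$.

\section{Proof of Theorem~\ref{thm:delay} (long-term average delay)}
\label{sec:delay}

We may assume that the network is stable. Take a stationary version of it,
defined for all real times, and condition on $X(0)=\ev$. By reversibility,
$Y(t):=X(-t)$, made right-continuous, is a copy of the activity process started
in $\ev$. Let $\tau$ be the time at which $Y$ hits $\ov$, so that $\E\tau=\E T$.

Let $A$ be the number of packets that arrive at $v$ in the window $(-\tau,0]$.
Let $B$ be the number of transmissions, real or dummy, that $v$ begins in this
window. Then
\[
Q(0)\ge A-B .
\]
The arrivals are independent of $X$, so $\E A=\lambda\,\E T$.

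To bound $\E B$, let $U$ be the time for which $v$ is active in the window. The
odd node $v$ is inactive in $\ev$, and $Y$ does not visit $\ov$ before $\tau$.
Hence $U$ is at most the time that $Y$ spends outside $\{\ev,\ov\}$ in the first
half of a cycle. By~\eqref{eq:cycle} and the symmetry of the two halves,
$\E U\le\eps\,\E T$.

The activations of $v$ in the window are the deactivations of $v$ along $Y$ up to
time $\tau$. By~\eqref{eq:jumps}, their mean number is $p\mu\,\E U$. Conditioning
on $X$ shows that the mean number of back-to-back transmissions begun by $v$ in
the window is $(1-p)\mu\,\E U$. Therefore $\E B=\mu\,\E U\le\mu\eps\,\E T$.

Removing the conditioning on $X(0)$, and using $Q\ge0$, we obtain
\[
\E Q\ge\pi(\ev)\,\E[Q(0)\mid X(0)=\ev]
\ge\frac{1-\eps}{2}\,(\lambda-\mu\eps)\,\E T .
\]
Together with~\eqref{eq:little} this is~\eqref{eq:delay}. The limit statement
follows because $\eps\to0$ as $\sigma\to\infty$, by~\eqref{eq:eps}.\qed

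\section{Proof of Theorem~\ref{thm:height} (communication height)}
\label{sec:height}

\subsection{Lower bound}

\begin{lemma}[Crossing lines]\label{lem:cross}
Suppose that the states $I$ and $J$ differ in at most two nodes. Then every full
row of $I$ has the same parity as every full column of $J$.
\end{lemma}

\begin{proof}
Suppose that two such lines have opposite parity, and let $w$ be the node where
they cross. Exactly one of the lines has the parity of $w$; by symmetry, say the
row. Then $w\in I$, while the two neighbors of $w$ in the column belong to $J$.
Since $I$ and $J$ are independent sets, they differ in all three of these nodes.
\end{proof}

A state with gap less than $L$ has a full row, since each of the $L$ rows would
otherwise contribute at least one to the gap. Likewise it has a full column. By
Lemma~\ref{lem:cross} with $I=J$, all its full lines have the same parity, which
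we call the parity of the state.

Suppose that $\Delta\le L$ along some path from $\ev$ to $\ov$, and delete from
this path the states with gap $L$. No two deleted states are consecutive, because
the gap changes at every step. Successive remaining states therefore differ in at
most two nodes, and have the same parity by Lemma~\ref{lem:cross}. But the first
of them is $\ev$ and the last is $\ov$, a contradiction. Hence $\Gamma\ge L+1$.

\subsection{Upper bound}

Starting from $\ev$, activate the odd nodes one at a time, row by row. Before
each activation, deactivate the active neighbors of that node one at a time.
This path ends in $\ov$, and its gap peaks just before an activation. Let $N_k$
be the set of neighbors of the first $k$ odd nodes. Just before the $k$-th
activation the gap is $|N_k|-(k-1)$.

Write $k=jL/2+r$ with $1\le r\le L/2$. The first $k$ odd nodes are those of rows
$1,\dots,j$ and $r$ nodes of row $j+1$. So $N_k$ consists of even nodes of rows
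$0,\dots,j+1$ and at most $r$ further nodes, in row $j+2$, where rows are
numbered modulo $L$. Thus
\[
|N_k|\le(j+2)L/2+r=k+L ,
\]
and the gap never exceeds $L+1$. Hence $\Gamma\le L+1$.\qed

\section{Proof of Theorem~\ref{thm:time} (transition time)}
\label{sec:time}

By Theorem~\ref{thm:height}, every cycle contains a jump from gap $L$ to gap
$L+1$, which is a deactivation. There are at most $2^{L^2}$ states with gap $L$.
Each has stationary probability $\pi(\ev)\sigma^{-L}\le\sigma^{-L}/2$ and total
deactivation rate at most $L^2p\mu$. Computing the mean number of such jumps in a
cycle from \eqref{eq:cycle} and~\eqref{eq:jumps}, we find
\[
1\le\sum_{I:\,\Delta(I)=L}2\pi(I)\,\E T\cdot L^2p\mu
\le2^{L^2}L^2\,p\mu\,\sigma^{-L}\,\E T ,
\]
which is~\eqref{eq:time}. Taking logarithms gives, for $\sigma>1$,
\[
\frac{\log\E T}{\log\sigma}\ge
L+\frac{\log(1/p)}{\log\sigma}+\frac{\log(c_L/\mu)}{\log\sigma}.
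\]
The last term tends to zero. The middle term has lower limit $\alpha$, because
$\frac{\log p}{\log p-\log\nu}=\frac{\log(1/p)}{\log\sigma+\log\mu}$ and $\mu$ is
fixed.\qed

\section{Concluding remarks}
\label{sec:concl}

The lower bound on the communication height used only that there are $L$ disjoint
rows and $L$ disjoint columns, and that a full row and a full column of opposite
parity conflict in three nodes. On a $K\times L$ torus with even $K,L\ge4$, the
same argument applies to the states with gap below $\min\{K,L\}$. Sweeping the
shorter lines for the upper bound then gives $\Gamma=\min\{K,L\}+1$, as first
shown in~\cite{NZB}.

The mixing time bound in~\cite[Section~3.3]{ZBLN} is deduced there from
$\Gamma=L+1$ by a conductance estimate, so it inherits the shorter proof. Our
argument does not give the finer information in~\cite{NZB,BJZ}, such as the
exponential limit law of the transition time or the shape of the critical
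configurations. The delay bounds do not require that information.

\end{document}
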